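# A short proof of the blow-up asymptotics for a $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two perfectly conducting balls lie at distance $\delta$ in a power-law medium. Gorb and Novikov found the leading term, as $\delta\to0$, of the voltage between them and of the maximal electric field. We give a short proof of their theorem. From the solution for touching balls we build one trial potential and one trial current, and monotonicity of the $p$-Laplacian shows that the trial voltage is asymptotically exact. The proof needs no compactness argument and no pointwise asymptotics of the field in the gap. It also gives an error bound.

## 1 Introduction

Damage in a high contrast composite tends to start in the thin gaps between neighboring inclusions, where a moderate applied load produces a large field. The basic model consists of two perfectly conducting balls at distance $\delta$ in a medium whose current and electric field satisfy

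$$\boldsymbol J=A(\boldsymbol E):=|\boldsymbol E|^{p-2}\boldsymbol E,\qquad \boldsymbol E=\nabla u,\qquad p\ge2. \tag{1}$$

For $d=2,3$ and integer $p$, Y. Gorb and A. Novikov [11, Theorem 2.2] determined the asymptotics of the voltage between the balls. For $p\ge d$ their theorem leads to

$$\lim_{\delta\to0}\delta^{\frac{d-1}{2(p-1)}}\|\nabla u\|_{L^\infty}=\Big(\frac{\mathcal R_0}{C_o}\Big)^{\frac1{p-1}}. \tag{2}$$

Here $C_o$ is explicit, and $\mathcal R_0>0$ is the current that passes from one ball to the other when they touch.

The earlier proofs known to us for $p\neq2$ have two parts. One is a sharp two-sided pointwise estimate of the field along the gap. The other is a compactness argument showing that solutions and their fluxes converge as $\delta\to0$.

The proof below uses neither. We pull the touching balls apart by an explicit vertical stretch, which carries their potential and current along. We then add a vertical field that conducts the current $\mathcal R_0$ across the gap. The resulting pair satisfies every condition of the problem except (1), and the defect in (1) controls the error in the voltage. Beyond the equation and standard regularity, we need only a Lipschitz bound for the touching solution. It follows from one radial barrier, which also converts the theorem into (2).

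Section 2 sets up the problem and states the results. The Lipschitz bound, Proposition 2.1, is proved in Section 3. Section 4 is a brief comparison with the linear theory, and Section 5 proves the theorem. We close the introduction with earlier work and the origin of our tools.

H. Ammari, H. Kang and M. Lim [1] found the rate $\delta^{-1/2}$ for two disks when $p=2$. E. S. Bao, Y. Y. Li and B. Yin [2] obtained the optimal linear rates for strictly convex particles in all dimensions. Y. Gorb [10] derived the asymptotics of the voltage for $p=2$ by approximating the energy, which is then a quadratic function of the particle potentials. In method, that is the closest predecessor of this paper.

Y. Gorb and A. Novikov [11] treated the nonlinear problem with upper and lower barriers fitted to each point of the gap, a maximum principle for the gradient, and compactness. G. Ciraolo and A. Sciammetta [5] extended this approach to anisotropic media.

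H. Dong, Z. Yang and H. Zhu [8] pointed out a gap in these barrier arguments and filled it. They proved an expansion of the gradient for $C^2$ particles and all $p>1$, using exponential decay and Hölder estimates for the gradient in thin domains. H. Dong and L. Xu [6] covered partially flat and less regular particles. See also the survey [7].

H. Li, P. Li and P. Zhang [13] obtained finer expansions for the Finsler $p$-Laplacian. They find the voltage from boundary gradient estimates, strong convergence to the touching solution, and a flux balance. Their convergence proof also turns potentials at contact into admissible potentials for a positive gap. We do not reprove the more general results of [6, 8, 13].

Our tools are classical. The linear profile across a gap goes back to J. B. Keller [12]. Pairs of trial potentials and trial currents are standard in network approximations; see L. Berlyand and A. Kolpakov [3] and, for power-law media, A. Novikov [16]. Bounding an error by the defect in the constitutive law is the idea of W. Prager and J. L. Synge [17]. We transport the current by the Piola transform [4], and Section 3 uses the Haar–Radó translation argument [9, Chapter 1]. The contribution here is the trial pair of Lemma 5.2 and the estimate of its defect.

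## 2 Formulation and Main Results

Throughout, $d\ge2$, $p\ge2$ is real, $q=p/(p-1)$, and

$$\gamma:=p-\frac{d+1}2\ge0.$$

This includes every case of [11, Theorem 2.2]: $\gamma>0$ if $d\le p$, and $\gamma=0$ if $d=3$, $p=2$.

Let $\Omega\subset\mathbb R^d$ be a bounded $C^{1,\alpha}$ domain, and let $U\in C^{1,\alpha}(\partial\Omega)$. Write $x=(x',x_d)$. The balls $\mathcal B^1_0$ and $\mathcal B^2_0$ have radius $R$ and centers $-Re_d$ and $Re_d$. We separate them by setting

$$\mathcal B^1_\delta=\mathcal B^1_0+(\kappa-\tfrac12)\delta e_d,\qquad \mathcal B^2_\delta=\mathcal B^2_0+(\kappa+\tfrac12)\delta e_d .$$

The number $\kappa\in[-\frac12,\frac12]$ may depend on $\delta$. It records how the two balls share the displacement, and $\kappa=0$ is the symmetric case. The balls lie in $\Omega$, with

$$\operatorname{dist}(\partial\Omega,\mathcal B^1_\delta\cup\mathcal B^2_\delta)\ge K>0 . \tag{3}$$

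We always take $\delta$ small. The constant $K$, and all constants written as $C$ or implied by $O(\cdot)$, are independent of $\delta$.

Put $\Omega_\delta=\Omega\setminus\overline{\mathcal B^1_\delta\cup\mathcal B^2_\delta}$, and let $\boldsymbol n$ be the unit normal pointing out of the balls. For $\delta>0$ the potential and the constants $T^i_\delta$ solve

$$\begin{aligned}
\nabla\cdot A(\nabla u_\delta)&=0\ \text{ in }\Omega_\delta, & u_\delta&=U\ \text{ on }\partial\Omega,\\
u_\delta&=T^i_\delta\ \text{ in }\mathcal B^i_\delta, & \int_{\partial\mathcal B^i_\delta}A(\nabla u_\delta)\cdot\boldsymbol n&=0,\quad i=1,2.
\end{aligned} \tag{4}$$

That is, $u_\delta$ minimizes $\int_\Omega|\nabla u|^p$ among functions in $W^{1,p}(\Omega)$ that equal $U$ on $\partial\Omega$ and are constant on each ball. Thus

$$\int_\Omega A(\nabla u_\delta)\cdot\nabla\eta=0\quad\text{for all }\eta\in V_\delta:=\{\eta\in W_0^{1,p}(\Omega):\eta\text{ is constant on each }\mathcal B^i_\delta\}. \tag{5}$$

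For a function $\eta$ that is constant on each ball, $[\eta]$ denotes its value on the second ball minus its value on the first. The voltage is $[u_\delta]=T^2_\delta-T^1_\delta$.

The touching solution $u_0$ is the minimizer with one common constant on both balls:

$$\begin{aligned}
\nabla\cdot A(\nabla u_0)&=0\ \text{ in }\Omega_0, & u_0&=U\ \text{ on }\partial\Omega,\\
u_0&=T_0\ \text{ in }\mathcal B^1_0\cup\mathcal B^2_0, & \sum_{i=1}^2\int_{\partial\mathcal B^i_0}A(\nabla u_0)\cdot\boldsymbol n&=0.
\end{aligned} \tag{6}$$

It satisfies (5) for $\eta\in V_0$ with $[\eta]=0$. By truncation, $\min U\le u_\delta\le\max U$ for all $\delta\ge0$.

**Proposition 2.1** *The functions $u_0$ and $u_\delta$ are Lipschitz on $\overline\Omega$. For $\delta>0$,*

$$\frac{|T^2_\delta-T^1_\delta|}{\delta}\le\|\nabla u_\delta\|_{L^\infty(\Omega_\delta)}\le\max\Big\{C,\ \Big(1+\frac\delta R\Big)^{\frac{d-1}{p-1}}\frac{|T^2_\delta-T^1_\delta|}{\delta}\Big\}. \tag{7}$$

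In particular, the flux

$$\mathcal R_0:=\int_{\partial\mathcal B^2_0}A(\nabla u_0)\cdot\boldsymbol n \tag{8}$$

is finite. As in [11], we consider $\mathcal R_0>0$. Replacing $U$ by $-U$ covers $\mathcal R_0<0$.

Fix $w=\frac14\min\{R,K\}$. Define the *height* of the gap and the *neck* by

$$h(x')=\delta+2R-2\sqrt{R^2-\min\{|x'|,w\}^2},\qquad \Pi_\delta=\{|x'|<w,\ |x_d-\kappa\delta|<h(x')/2\}.$$

The neck is a union of vertical segments of length $h(x')$ joining the two balls. For $|x'|<w$,

$$0\le h-\delta-|x'|^2/R\le C|x'|^4,\qquad |\nabla h|\le C|x'|\le C\sqrt h. \tag{9}$$

Let $\Lambda_\delta$ be the total conductance of these segments, and let $\tau_\delta>0$ be the voltage that drives the current $\mathcal R_0$ through them:

$$\Lambda_\delta=\int_{|x'|<w}h^{1-p}\,dx',\qquad \Lambda_\delta\,\tau_\delta^{\,p-1}=\mathcal R_0. \tag{10}$$

Since $\gamma\ge0$, the function $|x'|^{2-2p}$ is not integrable at the origin of $\mathbb R^{d-1}$. So $\Lambda_\delta\to\infty$ by monotone convergence. Also $\Lambda_\delta\le C\delta^{1-p}$. Hence

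$$\tau_\delta\to0,\qquad \delta\le C\tau_\delta. \tag{11}$$

**Theorem 2.2** *If $\mathcal R_0>0$, then*

$$\Big|\frac{T^2_\delta-T^1_\delta}{\tau_\delta}-1\Big|^p\le C\tau_\delta^{\,\theta},\qquad \theta=\frac1{4(p-1)}. \tag{12}$$

*Consequently, for $\gamma>0$,*

$$\lim_{\delta\to0}(T^2_\delta-T^1_\delta)^{p-1}\delta^{-\gamma}=\frac{\mathcal R_0}{C_o},\qquad C_o=\frac{(\pi R)^{\frac{d-1}2}\,\Gamma(\gamma)}{\Gamma(p-1)}, \tag{13}$$

*and for $\gamma=0$,*

$$\lim_{\delta\to0}(T^2_\delta-T^1_\delta)^{p-1}\ln\delta^{-1}=\frac{\mathcal R_0}{C_o},\qquad C_o=\frac{(\pi R)^{\frac{d-1}2}}{\Gamma(p-1)}. \tag{14}$$

We have not optimized $\theta$. In the physical dimensions, $C_o$ takes the following values.

| | $d=2$ | $d=3$ |
|---|---|---|
| $p=2$ | $\pi\sqrt R$ | $\pi R$ |
| $p=3$ | $\pi\sqrt R/2$ | $\pi R$ |
| $p=4$ | $3\pi\sqrt R/8$ | $\pi R/2$ |
| $p>2$ | $\sqrt{\pi R}\,\Gamma(p-\frac32)/\Gamma(p-1)$ | $\pi R/(p-2)$ |

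The column $d=2$ agrees with [11]. The column $d=3$ corrects the values printed in the arXiv version of [11], and agrees with [8, Theorem 1.1].

The theorem gives $(T^2_\delta-T^1_\delta)/\delta\to\infty$, so (7) yields the blow-up of the field.

**Corollary 2.3** *If $\mathcal R_0>0$, then*

$$\|\nabla u_\delta\|_{L^\infty(\Omega_\delta)}=\frac{T^2_\delta-T^1_\delta}{\delta}\,(1+O(\delta))=\Big(\frac{\mathcal R_0}{C_o}\Big)^{\frac1{p-1}}(1+o(1))\times\begin{cases}\delta^{\frac\gamma{p-1}-1},&\gamma>0,\\[2pt] \delta^{-1}(\ln\delta^{-1})^{-\frac1{p-1}},&\gamma=0.\end{cases}$$

In [11, Corollary 2.3] the last expression is printed with $O(\delta)$ in place of $o(1)$. That rate does not follow from the limits (13) and (14), and we do not claim it. The power of the logarithm is negative, as (14) requires.

## 3 Proof of Proposition 2.1

We use three standard facts about the $p$-Laplacian.

(a) *Vector inequalities* [15]. For $\xi_1,\xi_2\in\mathbb R^d$,

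$$(A(\xi_1)-A(\xi_2))\cdot(\xi_1-\xi_2)\ge2^{2-p}|\xi_1-\xi_2|^p, \tag{15}$$

$$|A(\xi_1)-A(\xi_2)|\le(p-1)\max\{|\xi_1|,|\xi_2|\}^{p-2}|\xi_1-\xi_2|. \tag{16}$$

(b) *Comparison* [15]. If two $p$-harmonic functions on a bounded open set are continuous on its closure and ordered on its boundary, then they are ordered inside.

(c) *Local regularity* [14, 18]. A bounded $p$-harmonic function is $C^1$ in the interior, and up to any open $C^{1,\alpha}$ piece of the boundary on which its trace is $C^{1,\alpha}$. The local gradient bound depends only on $d$, $p$, $\alpha$, the supremum norm, and the local geometry and data.

Let $\delta\ge0$, with $T^1_0=T^2_0=T_0$. By (3), fact (c) applies in a fixed collar of $\partial\Omega$. Since $u_\delta$ is uniformly bounded, we get

$$|u_\delta(x)-u_\delta(y)|\le C|x-y|,\qquad x\in\overline\Omega,\ y\in\partial\Omega. \tag{17}$$

To obtain a similar bound at the balls, put

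$$\beta=\frac{d-1}{p-1},\qquad\psi(r)=\int_0^r\Big(1+\frac tR\Big)^{-\beta}dt,\qquad\psi_i(x)=\psi(\operatorname{dist}(x,\mathcal B^i_\delta)).$$

The radial function $\psi_i$ is $p$-harmonic outside $\mathcal B^i_\delta$, because $(R+r)^{d-1}\psi'(r)^{p-1}$ is constant. Moreover, $r(1+r/R)^{-\beta}\le\psi(r)\le r$. Let

$$M=\max\Big\{\frac{\max U-\min U}{\psi(K)},\ \frac{|T^2_\delta-T^1_\delta|}{\psi(\delta)}\Big\},$$

where the second entry is omitted if $\delta=0$.

The function $\eta=(u_\delta-T^i_\delta-M\psi_i)^+$ vanishes on $\partial\Omega$ and on both balls. It is therefore a test function both in (5) and in the equation for $M\psi_i$ on $\Omega\setminus\overline{\mathcal B^i_\delta}$. Subtracting the two identities and using (15), we find $\eta=0$. The same argument applies to $-u_\delta$. Hence

$$|u_\delta(x)-T^i_\delta|\le M\operatorname{dist}(x,\mathcal B^i_\delta),\qquad x\in\overline\Omega,\ i=1,2. \tag{18}$$

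With $L=\max\{C,M\}$, estimates (17) and (18) give $|u_\delta(x)-u_\delta(y)|\le L|x-y|$ whenever one of the two points lies in $\overline\Omega\setminus\Omega_\delta$. In particular, $u_\delta$ is continuous on $\overline\Omega$.

Now fix $\xi\in\mathbb R^d$. The functions $u_\delta(\cdot+\xi)$ and $u_\delta+L|\xi|$ are $p$-harmonic in $\Omega_\delta\cap(\Omega_\delta-\xi)$. On the boundary of this set, the first is at most the second. By (b) the same holds inside. So $u_\delta$ is $L$-Lipschitz on $\overline\Omega$, which gives the upper bound in (7). The lower bound is the mean value theorem on the shortest segment between the balls. □

## 4 Linear case $p=2$

This section explains the method and is not used in the proof. For $p=2$, Theorem 2.2 reads

$$T^2_\delta-T^1_\delta\sim\frac{\mathcal R_0\sqrt\delta}{\pi\sqrt R}\quad(d=2),\qquad T^2_\delta-T^1_\delta\sim\frac{\mathcal R_0}{\pi R\ln\delta^{-1}}\quad(d=3),$$

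in agreement with the orders found in [2]. The arguments of [2, 10] rest on superposition: the field is split into a bounded part and a part driven by the voltage.

For $p>2$ we can still add potentials to potentials and currents to currents, since the constraints on each are linear. Call $z$ a *trial potential* if it is Lipschitz on $\overline\Omega$, constant on each ball, and equal to $U$ on $\partial\Omega$. Call $\boldsymbol j\in L^q(\Omega;\mathbb R^d)$ a *trial current* if

$$\int_\Omega\boldsymbol j\cdot\nabla\eta=0\quad\text{for every Lipschitz }\eta\in V_\delta. \tag{19}$$

For $p=2$, (5) and (19) give the Prager–Synge identity [17]

$$\|\nabla u_\delta-\nabla z\|_{L^2}^2+\|\nabla u_\delta-\boldsymbol j\|_{L^2}^2=\|\boldsymbol j-\nabla z\|_{L^2}^2 .$$

Only the two definitions are needed below, where monotonicity takes the place of this identity.

## 5 Proof of Theorem 2.2

The first lemma bounds the error in the voltage by the defect in (1). The second provides a pair with small defect. We write $\tau=\tau_\delta$ and, by (11), assume $\tau\le1$.

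**Lemma 5.1** *For every trial potential $z$ and trial current $\boldsymbol j$,*

$$\Lambda_\delta\,\big|[u_\delta]-[z]\big|^p\le C\int_\Omega|\boldsymbol j-A(\nabla z)|^q .$$

**Proof.** The function $\eta=u_\delta-z$ is Lipschitz and lies in $V_\delta$. By (15), (5) and (19),

$$2^{2-p}\int_\Omega|\nabla\eta|^p\le\int_\Omega(A(\nabla u_\delta)-A(\nabla z))\cdot\nabla\eta=\int_\Omega(\boldsymbol j-A(\nabla z))\cdot\nabla\eta .$$

Hölder's inequality gives $\int_\Omega|\nabla\eta|^p\le C\int_\Omega|\boldsymbol j-A(\nabla z)|^q$. On each vertical segment of the neck it also gives $h^{1-p}|[\eta]|^p\le\int|\partial_d\eta|^p\,dx_d$. Integrate this over $|x'|<w$. □

**Lemma 5.2** *There are a trial potential $z$ with $[z]=\tau$ and a trial current $\boldsymbol j$ such that*

$$\int_\Omega|\boldsymbol j-A(\nabla z)|^q\le C\tau^{1+\theta}.$$

**Proof.** *Step 1. The potential.* Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ within distance $K/2$ of $\mathcal B^1_0\cup\mathcal B^2_0$. For small $\delta$, we have $\chi=1$ on both balls and on the neck. Let $m(t)=\max\{-\frac12,\min\{t,\frac12\}\}$, and define

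$$\phi(x)=\chi(x)\Big(\kappa+m\Big(\frac{x_d-\kappa\delta}{h(x')}\Big)\Big),\qquad\Phi(x)=x-\delta\phi(x)e_d .$$

The Lipschitz function $\phi$ equals $\kappa-\frac12$ on $\mathcal B^1_\delta$ and $\kappa+\frac12$ on $\mathcal B^2_\delta$. By (9), almost everywhere,

$$\partial_d\phi=\frac1h,\quad|\nabla_{x'}\phi|\le\frac{|\nabla h|}{2h}\le\frac C{\sqrt h}\quad\text{in }\Pi_\delta,\qquad\quad|\nabla\phi|\le C\quad\text{outside }\Pi_\delta. \tag{20}$$

The map $\Phi$ closes the gap. It translates $\mathcal B^i_\delta$ onto $\mathcal B^i_0$, sends the shortest segment $S$ between the balls to the origin, and is the identity outside the support of $\chi$. It preserves each vertical line, and its derivative along such a line is

$$\det D\Phi=1-\delta\,\partial_d\phi .$$

This equals $1-\delta/h>0$ in $\Pi_\delta\setminus S$ and is at least $\frac12$ outside $\Pi_\delta$. So $\Phi$ is a locally bi-Lipschitz bijection of $\overline\Omega\setminus S$ onto $\overline\Omega\setminus\{0\}$.

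By Proposition 2.1,

$$z=u_0\circ\Phi+\tau\phi$$

is a trial potential, and $[z]=\tau$.

*Step 2. The current.* Put

$$a=(\nabla u_0)\circ\Phi,\qquad b=\frac\tau h\,\mathbf 1_{\Pi_\delta}\,e_d,\qquad P=(\det D\Phi)(D\Phi)^{-1}=(1-\delta\,\partial_d\phi)I+\delta\,e_d(\nabla\phi)^T,$$

and define

$$\boldsymbol j=PA(a)+A(b).$$

Both $a$ and $P$ are bounded uniformly in $\delta$, by Proposition 2.1 and (20). To check (19), take a Lipschitz $\eta\in V_\delta$. Integration along the vertical segments gives

$$\int_\Omega A(b)\cdot\nabla\eta=\tau^{p-1}\Lambda_\delta\,[\eta]=\mathcal R_0\,[\eta]. \tag{21}$$

The function $\zeta=\eta\circ\Phi^{-1}$ is bounded and locally Lipschitz on $\overline\Omega\setminus\{0\}$. It vanishes on $\partial\Omega$ and is constant on each $\mathcal B^i_0$, with $[\zeta]=[\eta]$. We claim that

$$\int_\Omega PA(a)\cdot\nabla\eta\,dx=\int_{\Omega_0}A(\nabla u_0)\cdot\nabla\zeta\,dy=-\mathcal R_0\,[\eta]. \tag{22}$$

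The first equality is the substitution $y=\Phi(x)$, which also shows that the middle integral converges absolutely. For the second, apply the divergence theorem on $\Omega_0\cap\{|y|>\varepsilon\}$, where $u_0$ is $C^1$ up to the boundary by (c). The sphere $|y|=\varepsilon$ contributes $O(\varepsilon^{d-1})$, since $\nabla u_0$ and $\zeta$ are bounded. By (6) and (8), the contribution of the two balls tends to $-\mathcal R_0[\zeta]$ as $\varepsilon\to0$.

Adding (21) and (22) shows that $\boldsymbol j$ is a trial current.

*Step 3. The defect.* Let $s=\tau/h$ in $\Pi_\delta$ and $s=\tau$ elsewhere. By (20), $\delta\le h$ and $\delta\le C\tau$, we have

$$|b|\le s,\qquad\tau|\nabla\phi|\le Cs,\qquad\delta|\nabla\phi|\le C\min\{1,s\}.$$

The matrices $D\Phi$ and $P$ differ from $I$ by $O(\delta|\nabla\phi|)$, and $|a|\le C$. Therefore

$$\nabla z=a+\tau\nabla\phi+O(\min\{1,s\}),\qquad\boldsymbol j=A(a)+A(b)+O(\min\{1,s\}).$$

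Where $s\le1$, we have $\nabla z=a+O(s)$ and $\boldsymbol j=A(a)+O(s)$. So (16) gives

$$|\boldsymbol j-A(\nabla z)|^q\le Cs^q .$$

Where $s>1$, we are in the neck. There $|b|=s$, and $|\tau\nabla\phi-b|\le C\tau/\sqrt h\le C\sqrt s$ by (20). Thus $\nabla z=b+O(\sqrt s)$ and $\boldsymbol j=A(b)+O(1)$. So (16) gives

$$|\boldsymbol j-A(\nabla z)|^q\le Cs^{(p-\frac32)q}=Cs^{p-\frac q2}\le Cs^{p-\frac12}.$$

We integrate these bounds, using $hs=\tau$ on each vertical segment of the neck:

$$\frac1\tau\int_\Omega|\boldsymbol j-A(\nabla z)|^q\le C\tau^{q-1}+C\int_{\{|x'|<w,\ s\le1\}}s^{q-1}dx'+C\int_{\{|x'|<w,\ s>1\}}s^{p-\frac32}dx' .$$

In the last two integrals, $s=\tau/h\le R\tau/|x'|^2$. Each of the three terms is at most $C\tau^\theta$:

- For the first, $q-1=4\theta$ and $\tau\le1$.
- In the second, $s^{q-1}\le s^\theta\le(R\tau)^\theta|x'|^{-2\theta}$. This is integrable because $2\theta\le\frac12$.
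- The third is taken over a subset of $\{|x'|^2<R\tau\}$, whose measure is at most $C\tau^{1/2}$. By (10), $\int_{|x'|<w}s^{p-1}dx'=\mathcal R_0$. Since $p-\frac32=(p-1)(1-2\theta)$, Hölder's inequality bounds the integral by $\mathcal R_0^{1-2\theta}(C\tau^{1/2})^{2\theta}$. □

The two lemmas give

$$\Lambda_\delta\,|T^2_\delta-T^1_\delta-\tau|^p\le C\tau^{1+\theta}.$$

Dividing by $\Lambda_\delta\tau^p=\mathcal R_0\tau$ proves (12). Since $\tau\to0$, it follows that $T^2_\delta>T^1_\delta$ for small $\delta$, and that

$$\Lambda_\delta\,(T^2_\delta-T^1_\delta)^{p-1}\to\mathcal R_0. \tag{23}$$

It remains to evaluate $\Lambda_\delta$. Substitute $x'=\sqrt{R\delta}\,y$. By (9), $h/\delta$ is at least $1+|y|^2$ on the domain of integration and tends to $1+|y|^2$ pointwise. If $\gamma>0$, dominated convergence gives

$$\delta^\gamma\Lambda_\delta\to R^{\frac{d-1}2}\int_{\mathbb R^{d-1}}\frac{dy}{(1+|y|^2)^{p-1}}=\frac{(\pi R)^{\frac{d-1}2}\,\Gamma(\gamma)}{\Gamma(p-1)} .$$

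If $\gamma=0$, then $p-1=\frac{d-1}2$. By (9), replacing $h$ with $\delta+|x'|^2/R$ changes $\Lambda_\delta$ by at most $C\int_{|x'|<w}|x'|^{3-d}dx'=O(1)$. In polar coordinates,

$$\Lambda_\delta=\frac{2(\pi R)^{\frac{d-1}2}}{\Gamma(\frac{d-1}2)}\int_0^{w/\sqrt{R\delta}}\frac{r^{d-2}\,dr}{(1+r^2)^{\frac{d-1}2}}+O(1)=\frac{(\pi R)^{\frac{d-1}2}}{\Gamma(p-1)}\ln\delta^{-1}+O(1).$$

Together with (23), these formulas prove (13) and (14). □
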